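\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\p{\partial}\def\ls{\lesssim}\def\gs{\gtrsim}
\def\eps{\epsilon}\def\lam{\lambda}\def\la{\langle}\def\ra{\rangle}
\def\cH{\mathcal H}\def\cD{\mathcal D}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cC{\mathcal C}
\def\bq{\mathbf q}\def\bh{\mathbf h}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Local Well-posedness of Coupled KdV-KdV Systems on $\R$\\ below the Index $-\frac34$}
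\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The analytic well-posedness theory of the KdV equation ends at $H^{-3/4}(\R)$, and the known proofs of well-posedness in rougher Sobolev spaces rely on complete integrability. We pass this index for coupled KdV-KdV systems
\[\left\{\begin{array}{rcl}
u_t+a_1u_{xxx}&=&c_{11}uu_x+c_{12}vv_x+d_1(uv)_x,\\
v_t+a_2v_{xxx}&=&c_{21}uu_x+c_{22}vv_x+d_2(uv)_x,
\end{array}\right.\qquad a_1a_2<0,\]
which need not have any integrable structure. If two explicit numbers $\Gamma_1,\Gamma_2$ formed from the coefficients are nonnegative, the system is locally well-posed in $H^s(\R)\times H^s(\R)$ for every $s>-\frac45$. This condition holds on an open set of coefficients, and for every such system that conserves a positive mass. In particular it holds for the Majda-Biello and Gear-Grimshaw systems with opposite dispersions.

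The key ingredient is a new positive energy for the linearized defocusing complex mKdV equation. It replaces the exponential bound of Gronwall's inequality by a linear one, and it remains effective when the background solves that equation only approximately.
\end{abstract}

\section{Introduction}

\subsection{Problem to study}
We consider the Cauchy problem
\be\label{sys}
\left\{\begin{array}{rcl}
u_t+a_1u_{xxx}&=&c_{11}uu_x+c_{12}vv_x+d_1(uv)_x,\\
v_t+a_2v_{xxx}&=&c_{21}uu_x+c_{22}vv_x+d_2(uv)_x,\\
(u,v)|_{t=0}&=&U_0,
\end{array}\right.\ee
for a real pair $U=(u,v)$ in $\cH^s=H^s(\R)\times H^s(\R)$. The coefficients are real and $a_1a_2<0$ throughout. Two models from fluid mechanics are of this kind.
\begin{itemize}
\item The Majda-Biello system \cite{MB}, when $a_2<0$:
\be\label{MB}u_t+u_{xxx}=-vv_x,\qquad v_t+a_2v_{xxx}=-(uv)_x.\ee
\item The Gear-Grimshaw system \cite{GG} without first order term, where $\rho_1,\rho_2>0$:
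\be\label{GG}\left\{\begin{array}{rcl}
u_t+u_{xxx}+\sigma_3v_{xxx}&=&-uu_x+\sigma_1vv_x+\sigma_2(uv)_x,\\
\rho_1v_t+\rho_2\sigma_3u_{xxx}+v_{xxx}&=&\rho_2\sigma_2uu_x-vv_x+\rho_2\sigma_1(uv)_x.
\end{array}\right.\ee
When $\rho_2\sigma_3^2>1$, diagonalizing the dispersion matrix brings it to the form \eqref{sys}.
\end{itemize}

Yang and Zhang \cite{YZ} asked for which $s$ coupled KdV-KdV systems are well-posed. They proved that \eqref{sys} is analytically well-posed for $s>-\frac34$, and that the bilinear estimates for the terms $uu_x$ and $vv_x$ fail for $s<-\frac34$. For the single KdV equation this index is not the end of the theory, provided that one asks only for continuous dependence. We use that notion, in the form adopted in \cite{KV}.

\begin{definition}\label{def}
The problem \eqref{sys} is locally well-posed in $\cH^s$ if for every $L>0$ there is $T>0$ with the following properties.
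\begin{itemize}
\item[(a)] Every $U_0\in\cH^\infty$ with $\|U_0\|_{\cH^s}\le L$ has a solution in $C([0,T];\cH^\infty)$.
\item[(b)] The map $U_0\mapsto U$ has a continuous extension, necessarily unique, from the ball $\{\|U_0\|_{\cH^s}\le L\}$ to $C([0,T];\cH^s)$.
\end{itemize}
\end{definition}

\noindent{\bf Problem}: {\em Is well-posedness below $-\frac34$ a consequence of integrability, or does it hold for general systems \eqref{sys}?}

\subsection{Literature review}
For the KdV equation on $\R$, the method of Bourgain \cite{Bou} gives analytic well-posedness for $s>-\frac34$ \cite{KPV96}. Christ, Colliander and Tao \cite{CCT} treated the endpoint and showed that uniform continuity fails below it. Their examples are wave packets governed by a cubic Schr\"odinger equation. Liu \cite{Liu} proved a priori bounds and the existence of weak solutions for $s\ge-\frac45$ by PDE methods, without uniqueness or continuous dependence. Buckmaster and Koch \cite{BK} obtained a priori bounds in $H^{-1}$ from the Miura map. Finally Killip and Visan \cite{KV} proved well-posedness in $H^{-1}$ by commuting flows, which is optimal by \cite{Mol}.

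Less is known once the integrable structure is disturbed.
\begin{itemize}
\item For KdV equations with variable coefficients, Ifrim and Laurens \cite{IL} proved a priori bounds in $H^{-1}$.
\item For coupled systems, Alvarez-Samaniego and Carvajal \cite{AC} reached $s>-\frac34$ when $a_1=-a_2$, and Oh \cite{Oh} treated the resonant Majda-Biello systems. The general classification is in \cite{YZ}. It passes $-\frac34$ only when all square terms are absent.
\item Deiga \cite{Dei} recently studied the analytic theory of the Hirota-Satsuma system in $H^k\times H^s$. His well-posedness region lies in $k,s>-\frac34$.
\end{itemize}
We know of no earlier well-posedness result below $-\frac34$ for \eqref{MB} or \eqref{GG} with opposite dispersions.

\subsection{Main results on well-posedness}
Define
\be\label{Gamma}
\Gamma_1=c_{11}^2+d_1c_{21}\,\frac{5a_1-8a_2}{a_1-4a_2},\qquad
\Gamma_2=c_{22}^2+d_2c_{12}\,\frac{5a_2-8a_1}{a_2-4a_1}.\ee
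Both fractions are positive. The number $\Gamma_i$ measures the cubic self-interaction of a high frequency wave in the $i$th component, and $\Gamma_i>0$ means that this interaction is defocusing.

\begin{theorem}\label{main}
Let $a_1a_2<0$, $\Gamma_1\ge0$, $\Gamma_2\ge0$ and $-\frac45<s\le-\frac34$. Then \eqref{sys} is locally well-posed in $\cH^s$. Moreover, for data in the ball of Definition \ref{def},
\be\label{lip}\sup_{0\le t\le T}\|U(t)-\widetilde U(t)\|_{\cH^{-1}}\le C(L,s)\,\|U_0-\widetilde U_0\|_{\cH^s}.\ee
\end{theorem}

The sign condition is automatic for the physical models.

\begin{theorem}\label{models}
Each system in Table \ref{tab} is locally well-posed in $\cH^s$ for every $s>-\frac45$.
\end{theorem}
\begin{table}[!ht]\centering\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|l|c|c|}\hline
Case&System&Range in \cite{YZ}&New range\\\hline
(1)&\eqref{sys}, conserving $\int\alpha u^2+\beta v^2$ for some $\alpha,\beta>0$&$s>-\frac34$&$s>-\frac45$\\\hline
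(2)&Majda-Biello \eqref{MB}, any $a_2<0$&$s>-\frac34$&$s>-\frac45$\\\hline
(3)&Gear-Grimshaw \eqref{GG}, $\rho_2\sigma_3^2>1$, any $\sigma_1,\sigma_2$&$s>-\frac34$&$s>-\frac45$\\\hline
\end{tabular}
\caption{LWP results}\label{tab}
\end{table}

\subsection{Remarks}
\begin{remark}
Theorem \ref{main} cannot be proved by a contraction argument in $\cH^s$. Indeed, if $c_{21}=0\ne c_{11}$, the solutions with $v=0$ solve the KdV equation, so the solution map is not uniformly continuous for $s<-\frac34$ by \cite{CCT}. The proof uses no Lax pair and no conservation law of \eqref{sys}. Integrability enters only through a model equation which describes the solution approximately in narrow frequency windows.
\end{remark}

\begin{remark}
We do not claim that $-\frac45$ is optimal. The following questions are not settled here.
\begin{itemize}
\item Question 1.1: Does Theorem \ref{main} hold for all $s>-1$?
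\item Question 1.2: What happens when some $\Gamma_i<0$? The model equation is then modulationally unstable, and our energy is not available.
\item Question 1.3: Are the solutions in Theorem \ref{models} global?
\end{itemize}
\end{remark}

\begin{remark}
Several tools are borrowed: normal forms \cite{Sha}, frequency dependent time intervals \cite{IKT,Liu}, and a gauge transformation in the spirit of \cite{Tao}, applied on narrow frequency bands as in \cite{HIKK}. The use of bilinear $L^2$ bounds for cubic symbols that vanish on the diagonal follows \cite{IT}. The Lax operator in Section \ref{sec:energy} is that of Zakharov and Shabat \cite{ZS}. The energy constructed from it appears to be new.
\end{remark}

\subsection{Organization}
Section \ref{sec:pre} contains linear estimates and a normal form. Section \ref{sec:key} states the key estimates, and Section \ref{sec:wp} deduces Theorems \ref{main} and \ref{models} from them. The key estimates are proved in Sections \ref{sec:energy} and \ref{sec:red}.

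\section{Preliminaries}\label{sec:pre}

Fix $s=-\frac45+\eps$ with $0<\eps\le\frac1{20}$. Implicit constants depend only on $s$ and the coefficients. We write $\|\cdot\|$ for the $L^2$ norm, $D=-i\p_x$ and $\cD_i=\p_t+a_i\p_x^3$. Let $\psi$ be an even bump function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_N$, $N=1,2,4,\dots$, be the inhomogeneous Littlewood-Paley projections, and let $\widetilde P_N$ be the projection onto $|\xi|\le8$ if $N=1$ and onto $N/4\le|\xi|\le8N$ otherwise.

\subsection{Short time estimates}
We work on $[0,T]$ with $T\le1$. An \emph{$N$-interval} is a subinterval of length at most $N^{-1/5}$. For an interval $I$ put
\[\|g\|_{S_i(I)}=\|g\|_{L^\infty_IL^2}+\|\cD_ig\|_{L^1_IL^2}.\]
Translations, conjugation and bounded Fourier multipliers act boundedly on $S_i(I)$. If the uniformly bounded multipliers $m_J$ have boundedly overlapping supports, then Duhamel's formula and Minkowski's inequality give
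\be\label{orth}\sum_J\|m_J(D)g\|_{S_i(I)}^2\ls\|g\|_{S_i(I)}^2.\ee

\begin{lemma}\label{lin}
Let $\|g\|_{S_k(I)}\le1$ and $\|h\|_{S_l(I)}\le1$.
\begin{itemize}
\item[(a)] If $g$ has frequencies $\la\xi\ra\sim N$, then $\|g\|_{L^4_IL^\infty}\ls N^{-1/4}$. Hence $\|g\|_{L^2_IL^\infty}\ls N^{-3/10}$ if $I$ is an $N$-interval.
\item[(b)] If $|a_k\xi^2-a_l\xi'^2|\gs M^2$ for all frequencies $\xi$ of $g$ and $\xi'$ of $h$, then $\|gh\|_{L^2(I\times\R)}\ls M^{-1}$.
\item[(c)] If $k=l$ and $g,h$ have positive frequencies $\sim N$, then $\||D|^{1/2}(g\bar h)\|_{L^2(I\times\R)}\ls N^{-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
By Duhamel's formula it suffices to consider free waves. Part (a) is the Strichartz estimate of \cite{KPV91}, or Bernstein's inequality if $N\sim1$. Parts (b) and (c) follow from Plancherel's theorem and the change of variables $(\xi,\xi')\mapsto(\xi+\xi',a_k\xi^3+a_l\xi'^3)$, which has bounded multiplicity and Jacobian $3|a_k\xi^2-a_l\xi'^2|$.
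\end{proof}

If $m(\xi_1,\xi_2,\xi_3)$ is the Fourier transform of a finite measure, let $\|m\|_A$ be the total variation of that measure. Put
\[\mathcal I_m=\int_I\int m\;\widehat g_1(\xi_1)\overline{\widehat g_2(\xi_2)}\,\widehat g_3(\xi_3)\overline{\widehat g_4(\xi_4)}\,d\xi_1d\xi_2d\xi_3\,dt,\qquad\xi_4=\xi_1-\xi_2+\xi_3.\]

\begin{lemma}\label{quad}
Let $I$ be an $N$-interval, and let $g_1,\dots,g_4$ have positive frequencies $\sim N$ and $\|g_j\|_{S_i(I)}\le1$. Then
\begin{itemize}
\item[(a)] $|\mathcal I_m|\ls N^{-3/5}\|m\|_A$;
\item[(b)] $|\mathcal I_{(\xi_1-\xi_2)m}|+|\mathcal I_{(\xi_3-\xi_2)m}|\ls N^{-1}\|m\|_A$;
\item[(c)] $|\mathcal I_m|\ls(Nd)^{-1}\|m\|_A$ if $m=0$ on the set $\{|\xi_1-\xi_2|\le d,\ |\xi_3-\xi_2|\le d\}$.
\end{itemize}
\end{lemma}
\begin{proof}
The factor $m$ only averages over translates of $g_1,g_2,g_3$. Thus (a) follows from Lemma \ref{lin}(a). For (b), apply Lemma \ref{lin}(c) to $g_1\bar g_2$ and $g_3\bar g_4$, or to $g_3\bar g_2$ and $g_1\bar g_4$. For (c), let $\psi_j=\psi(2(\xi_j-\xi_2)/d)$ and write $m=m(1-\psi_1)+m\psi_1(1-\psi_3)$. Then argue as in (b), using $|1-\psi_j|\ls|\xi_j-\xi_2|/d$.
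\end{proof}

We measure errors in the weak norm
\[\|F\|_{*,I}=\sup\Big\{\Big|\int_{I'}\la F,\varphi\ra\,dt\Big|:\ I'\subset I\text{ an interval},\ \|\varphi\|_{S_i(I)}\le1\Big\}\le\|F\|_{L^1_IL^2},\]
where the index $i$ will be clear from the context.

\subsection{Smooth solutions and the normal form}
By \cite[Theorem 1.2]{YZ}, \eqref{sys} is analytically well-posed in $\cH^{s'}$ for each $s'>-\frac34$, through a contraction in Fourier restriction spaces. Since $\la\xi_1+\xi_2\ra^k\ls\la\xi_1\ra^k+\la\xi_2\ra^k$, the same bilinear estimates propagate higher regularity. So data in $\cH^\infty$ have solutions in $\cH^\infty$ which depend smoothly on $t$ and on parameters. These continue as long as one norm $\cH^{s'}$, $s'>-\frac34$, stays bounded.

Write \eqref{sys} as $\cD_iU_i=\p_xQ^i(U,U)$, where $Q^i(w,w')=\sum_{k,l}e^i_{kl}w_kw'_l$ and $e^i_{kl}=e^i_{lk}$. Thus $e^i_{kk}=c_{ik}/2$ and $e^i_{12}=d_i/2$. With $\xi=\xi_1+\xi_2$, set
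\[\theta^i_{kl}=\delta_{il}\psi(\xi_1)+\delta_{ik}\psi(\xi_2)+(1-\delta_{il}-\delta_{ik})\psi(\xi_1)\psi(\xi_2),\qquad
b^i_{kl}=\frac{(1-\theta^i_{kl})\,e^i_{kl}\,\xi}{a_k\xi_1^3+a_l\xi_2^3-a_i\xi^3}.\]
The denominator equals
\[\begin{cases}-3a_i\xi_1\xi_2\xi,&k=l=i,\\
\xi\,[a_k(\xi_1^2-\xi_1\xi_2+\xi_2^2)-a_i\xi^2],&k=l\ne i,\\
\xi_2\,[a_l\xi_2^2-a_i(\xi^2+\xi\xi_1+\xi_1^2)],&k=i\ne l,\end{cases}\]
and the remaining case is symmetric. The brackets are definite forms because $a_1a_2<0$. Hence $b^i_{kl}$ is smooth and $|\p_1^\alpha\p_2^\beta b^i_{kl}|\ls\la\xi_1\ra^{-1-\alpha}\la\xi_2\ra^{-1-\beta}$.

Let $B^i$ and $R^i$ be the symmetric bilinear operators obtained from $Q^i$ on replacing $e^i_{kl}$ by the multipliers $b^i_{kl}$ and $\theta^i_{kl}e^i_{kl}$. By the symbol bounds, $MM'B(P_Mw,P_{M'}w')$ is an average of products of translates of $P_Mw$ and $P_{M'}w'$, against a measure of bounded mass. Bernstein's inequality then gives
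\be\label{Bbd}
\|B(w,w')\|_{\cH^{-1}}\ls\|w\|_{\cH^s}\|w'\|_{\cH^{-1}},\qquad
\|B(w,w')\|_{\cH^{s'+1/2}}\ls_{s'}\|w\|_{\cH^{s'}}\|w'\|_{\cH^{s'}}\quad(s'\ge s).\ee
Therefore
\be\label{nf}U=w+B(w,w)\ee
is a diffeomorphism near the origin of $\cH^s$, and $w$ is smooth when $U$ is. Put $f_i=\cD_iw_i$. Since $\cD_iB^i(w,w)=\p_x(Q^i-R^i)(w,w)+2B^i(w,f)$, the system becomes
\be\label{feq}
f=\p_xg-2B(w,f),\qquad g=R(w,w)+2Q(w,B)+Q(B,B),\ee
where $B=B(w,w)$. Apart from a product of two low frequency factors, $R^i(w,w)$ equals $\ell_iw_i$, with
\[\ell_i=2\sum_ke^i_{ki}\,\psi(D)w_k.\]
Finally, with $I$ running over $N$-intervals, we define
\[|w|_N=N^{-1}\sup_I\sum_i\|P_Nw_i\|_{S_i(I)},\qquad
\|w\|_\cX=\sup_NN^{1/5+\eps}|w|_N,\qquad\|w\|_\cY=\sup_NN^{\eps}|w|_N.\]
The norm $\cX$ has the regularity $s$, and $\cY$ has the regularity $s-\frac15>-1$.

\section{Main results on stability and reduction}\label{sec:key}

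The first result concerns the defocusing complex mKdV equation with a forcing term, and its linearization:
\begin{align}
q_t+a\,(q_{xxx}-6|q|^2q_x)&=F,\label{mkdv}\\
h_t+a\,(h_{xxx}-6|q|^2h_x-12\re(\bar qh)\,q_x)&=G.\label{lmkdv}
\end{align}

\begin{theorem}\label{stab}
Let $a\in\R\setminus\{0\}$, $\xi_0\in\R$ and $0<\eta\le\min\{\lam,\Delta\}$. Let $q,h:[0,T]\to L^2$ be continuous and piecewise $C^1$, with frequencies in $[\xi_0-\Delta,\xi_0+\Delta]$. Assume \eqref{mkdv}, \eqref{lmkdv} and $\|q(t)\|^2\le\lam$. Then, with $C=C(a)$,
\[\|h(t)\|\le C\,\frac\lam\eta\,e^{C\Xi}\big(\|h(0)\|+\|G\|_{L^1L^2}\big),\qquad
\Xi=(|\xi_0|+\Delta)\eta\lam T+\Delta\lam^2T+\frac{\lam^{1/2}}\eta\|F\|_{L^1L^2}.\]
\end{theorem}

To compare this with the perturbative bound, let $T=1$, $\xi_0=N$ and $\tau=N\lam^2\gg1$. Strichartz estimates control $h$ on intervals of length $1/\tau$, and iterating them gives the factor $e^{C\tau}$. Theorem \ref{stab} with $\eta=\lam/\tau$ gives the factor $C\tau$, if $\Delta\le N/\tau$ and $\|F\|_{L^1L^2}\le\lam^{1/2}/\tau$. In our application $\lam=N^{-2/5}$ and $\tau=N^{1/5}$.

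The next two results reduce \eqref{feq} to this situation. In both, $w$ belongs to a smooth one-parameter family of smooth solutions of \eqref{feq} on $[0,T]$, and a dot denotes the derivative in the parameter. We assume $\|w\|_\cX\le\delta$ with $\delta$ small.

\begin{proposition}\label{short}
On every $N$-interval $I$,
\[N^{-1}\|P_Nf\|_{L^1_IL^2}\ls\delta^2N^{-1/5-\eps},\qquad N^{-1}\|P_N\dot f\|_{L^1_IL^2}\ls\delta\|\dot w\|_\cY N^{-\eps}.\]
\end{proposition}

\begin{theorem}\label{red}
There is $N_0$ with the following property. Let $N\ge N_0$, $\Delta=N^{3/5}$, $i\in\{1,2\}$ and $\kappa=\Gamma_i/(6a_i)$. Cover $[N/2,2N]$ with bounded overlap by intervals $J=[\xi_J-\Delta,\xi_J+\Delta]$, $\xi_J\in[N/2,2N]$. There are functions $q_J$, continuous and piecewise smooth in $t$ and smooth in the parameter, with frequencies in $|\xi-\xi_J|\le9\Delta$, such that
\[\cD_iq_J=\kappa|q_J|^2\p_xq_J+F_J.\]
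Put $E_N=\delta^2N^{-2/5-\eps}$ and $E_N'=\delta\|\dot w\|_\cY N^{-1/5-\eps}$, and take $\ell^2$ norms over $J$. Then $\|q_J(t)\|\ls\delta N^{-1/5}$ and
\begin{align*}
\|F_J\|_{\ell^2L^1L^2}&\ls E_N,&\|\dot F_J\|_{\ell^2L^1L^2}&\ls E_N',\\
\|q_J(0)\|_{\ell^2L^2}&\ls N^{-1}\|\widetilde P_Nw_i(0)\|,&\|\dot q_J(0)\|_{\ell^2L^2}&\ls N^{-1}\|\widetilde P_N\dot w_i(0)\|+E_N',\\
N^{-1}\|P_Nw_i(t)\|&\ls\|q_J(t)\|_{\ell^2L^2}+E_N,&N^{-1}\|P_N\dot w_i(t)\|&\ls\|\dot q_J(t)\|_{\ell^2L^2}+E_N'.
\end{align*}
\end{theorem}

\section{Proofs of the main results on well-posedness}\label{sec:wp}

\subsection{Proof of Theorem \ref{main}}
For $r\ge1$, the scaling $U\mapsto r^{-2}U(r^{-1}x,r^{-3}t)$ preserves \eqref{sys} and multiplies the $\cH^s$ norm of the data by at most $r^{-3/2-s}$. It therefore suffices to prove the theorem with $T=1$ and $L$ small.

\medskip\noindent{\bf Step 1: a priori bounds.} Let $U$ be a smooth solution on $[0,T]$, $T\le1$, with $\|U_0\|_{\cH^s}\le L$. Suppose that $\|w\|_\cX+\sup_t\|w(t)\|_{\cH^s}\le\delta$. Since $\re\int|q|^2\bar qq_x=0$, we have $\|q_J(t)\|\le\|q_J(0)\|+\|F_J\|_{L^1L^2}$. Theorem \ref{red} then gives
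\be\label{apriori}N^s\|P_Nw(t)\|\ls N^s\|\widetilde P_Nw(0)\|+\delta^2N^{-1/5}.\ee
For $N<N_0$ the same bound follows from Proposition \ref{short}. Combining \eqref{apriori} with that proposition, we get
\[\|w\|_\cX+\sup_t\|w(t)\|_{\cH^s}\le C_1(L+\delta^2).\]
The left side is continuous in $T$, and its limit as $T\to0$ is $O(L)$. So a continuity argument with $\delta=C_2L$, $C_2$ large and $L$ small, proves the assumed bound for as long as the solution exists in $[0,1]$.

By \eqref{apriori} and \eqref{Bbd}, $U$ stays bounded in $\cH^{s+1/10}$. As $s+\frac1{10}>-\frac34$, the solution exists on $[0,1]$. The same estimates give
\be\label{tail}\sum_{M>N}M^{2s}\|P_MU(t)\|^2\ls\sum_{M>N/16}M^{2s}\|P_MU_0\|^2+\delta^4N^{-2/5}.\ee

\medskip\noindent{\bf Step 2: the Lipschitz bound.} Join two smooth data in the ball by a segment, and differentiate along it. As $\Gamma_i\ge0$, we can write $\kappa=6a_i\gamma^2$ with $\gamma\ge0$. Then $q=\gamma q_J$ and $h=\dot q_J$ satisfy \eqref{mkdv} and \eqref{lmkdv} with $a=a_i$, $F=\gamma F_J$ and $G=\dot F_J$. Apply Theorem \ref{stab} with
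\[\xi_0=\xi_J,\qquad\lam=N^{-2/5},\qquad\eta=N^{-3/5},\]
and with the width $9N^{3/5}$. The three terms of $\Xi$ are $O(1)$, $O(N^{-1/5})$ and $O(N^{2/5}E_N)=O(1)$. Square summation over $J$ gives
\[N^{-1}\|P_N\dot w(t)\|\ls N^{1/5}\big(N^{-1}\|\widetilde P_N\dot w(0)\|+E_N'\big)\ls N^{-\eps}\big(\|\dot w(0)\|_{\cH^s}+\delta\|\dot w\|_\cY\big).\]
Again Proposition \ref{short} covers $N<N_0$, and it also bounds the remaining part of $|\dot w|_N$. Hence $\|\dot w\|_\cY\ls\|\dot w(0)\|_{\cH^s}+\delta\|\dot w\|_\cY$. The last norm is finite by smoothness and can be absorbed. By \eqref{Bbd} and \eqref{nf},
\[\|\dot U(t)\|_{\cH^{-1}}\ls\|\dot w\|_\cY\ls\|\dot U(0)\|_{\cH^s}.\]
Integration along the segment proves \eqref{lip} for smooth data.

\medskip\noindent{\bf Step 3: continuity.} Let smooth data in the ball converge in $\cH^s$. Their solutions form a Cauchy sequence in $C([0,1];\cH^{-1})$ by \eqref{lip}, and have uniformly small high frequency tails in $\cH^s$ by \eqref{tail}. So they converge in $C([0,1];\cH^s)$, and the limit depends only on the limit of the data. This defines the extension. It is continuous by a diagonal argument, and it inherits \eqref{lip}.\qed

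\subsection{Proof of Theorem \ref{models}}
The range $s>-\frac34$ is in \cite{YZ}, so we only have to check the signs. For smooth solutions of \eqref{sys},
\[\frac d{dt}\int\alpha u^2+\beta v^2=(\alpha d_1-\beta c_{21})\int u^2v_x+(\beta d_2-\alpha c_{12})\int v^2u_x.\]
In Case (1) both coefficients vanish. Thus $d_1c_{21}\ge0$ and $d_2c_{12}\ge0$, and so $\Gamma_1,\Gamma_2\ge0$. Case (2) is Case (1) with $\alpha=\beta=1$. In Case (3) the system conserves $\int\rho_2u^2+\rho_1v^2$. Its dispersion matrix is symmetric for this inner product and has negative determinant. In an orthogonal basis of eigenvectors it therefore falls under Case (1).\qed

\section{Proof of the stability estimate}\label{sec:energy}

\subsection{Idea of the proof}
Let $\Lambda$ be the Lax operator of $q$, which is skew-adjoint because the equation is defocusing. The function $h$ is a perturbation of $\Lambda$. We apply to this perturbation the resolvent of $[\Lambda,\cdot\,]$ at the point $\eta$, and take the Hilbert-Schmidt norm of the result as the energy. The Lax flow acts by unitary conjugation and leaves this norm unchanged, so only the variation of its generator contributes to the time derivative. A direct bound for that contribution gives the growth rate $|\xi_0|\lam^2$. Lemma \ref{mass} improves it to $|\xi_0|\eta\lam$.

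For a complex function $g$ write $\mathbf g=\begin{pmatrix}0&g\\\bar g&0\end{pmatrix}$, and let $\sigma=\operatorname{diag}(1,-1)$. With $\p=\p_x$ and $\{S,S'\}=SS'+S'S$, put
\[\Lambda=\sigma(\p+\bq),\qquad P=a\big(-4\p^3+3\{\p,|q|^2-\bq_x\}\big),\qquad\ad K=[\Lambda,K].\]
Using $\bq^2=|q|^2$ and comparing coefficients, one finds that \eqref{mkdv} and \eqref{lmkdv} read
\be\label{lax}
\Lambda_t=[P,\Lambda]+\sigma\mathbf F,\qquad(\sigma\bh)_t=[P,\sigma\bh]-\ad E+\sigma\mathbf G,\ee
where
\[E=3a\{\p,\,n-\bh_x\},\qquad n=2\re(\bar qh).\]

\subsection{The energy}
We identify operators with their matrix kernels, and $\|K\|$ is the Hilbert-Schmidt norm. Define $X$ by
\be\label{X}(\eta-\ad)X=\sigma\bh.\ee
This equation has exactly one bounded solution, $X=\int_0^\infty e^{-\eta\tau}e^{\tau\Lambda}\sigma\bh e^{-\tau\Lambda}d\tau$, and $X^*=-X$. With $\p_\pm=\p_x\pm\p_y$, it says that for $x\ne y$
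\be\label{entries}\begin{aligned}
\p_+X_{11}&=\eta X_{11}-q(x)X_{21}-\bar q(y)X_{12},&\p_-X_{12}&=\eta X_{12}+q(y)X_{11}-q(x)X_{22},\\
\p_+X_{22}&=-\eta X_{22}-\bar q(x)X_{12}-q(y)X_{21},&\p_-X_{21}&=-\eta X_{21}-\bar q(x)X_{11}+\bar q(y)X_{22},
\end{aligned}\ee
and that $X_{12}$ and $X_{21}$ jump by $-h/2$ and $-\bar h/2$ from $\{x<y\}$ to $\{x>y\}$.

The kernel $X$ is of class $H^\infty$ on each half-plane $\Omega_\pm=\{\pm(x-y)>0\}$. Indeed, for $q=0$ the solution $X^0$ is off-diagonal, with $X^0_{12}=\frac12h(\frac{x+y}2)e^{\eta(x-y)/2}\mathbf 1_{x<y}$. Since $\ad$ is skew-adjoint on $L^2(\R^2)$, we get $X=X^0+(\eta-\ad)^{-1}[\sigma\bq,X^0]\in L^2$. Differentiating \eqref{X} along the diagonal shows in the same way that $\p_+^kX\in L^2$ for all $k$. The right column of \eqref{entries} now gives one $\p_-$ derivative of $X_{12}$ and $X_{21}$. The left column, solved by $(\eta\mp\p_+)^{-1}$, passes it on to $X_{11}$ and $X_{22}$, and we iterate. The argument also applies to $X_t$.

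Let $K^\pm$ be the boundary values of a kernel $K$ from $\Omega_\pm$, and let $K^\circ$ be their mean. Put $b=X_{12}^\circ$. Then
\be\label{traces}X_{12}^\pm=b\mp h/4,\qquad X_{21}^\pm=-\bar b\mp\bar h/4.\ee
For kernels of the above regularity, with $\ad$ applied classically in $\Omega_\pm$, integration by parts gives
\be\label{flux}
\la\ad K,K'\ra_{\Omega_\pm}+\la K,\ad K'\ra_{\Omega_\pm}=\mp2\int\big(K_{12}^\pm\overline{K_{12}'^\pm}-K_{21}^\pm\overline{K_{21}'^\pm}\big)\,dx.\ee

\begin{lemma}\label{coer}
We have $\eta\|X\|^2=2\re\int\bar hb$, and
\[\|h\|+\|b\|+\sup_x\|X(x,\cdot)\|\ls\lam^{1/2}\|X\|,\qquad\|X\|\ls\lam^{1/2}\eta^{-1}\|h\|.\]
\end{lemma}
\begin{proof}
The identity is \eqref{flux} with $K=K'=X$, summed over both half-planes. Let $A=\sup_x\|X(x,\cdot)\|$, which also equals $\sup_y\|X(\cdot,y)\|$. The right sides of \eqref{entries} have $L^2$ norm $\ls\eta\|X\|+\lam^{1/2}A$. Along each characteristic line or half-line in $\Omega_\pm$, an entry $\phi$ of $X$ satisfies $\sup|\phi|^2\le2\int|\phi||\phi'|$. A line $x=\text{const}$ meets each characteristic at most once. The diagonal does the same for the characteristics of $X_{12}$ and $X_{21}$. Integrating over the characteristics, we obtain
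\[A^2+\|X_{12}^\pm\|^2\ls\|X\|\big(\eta\|X\|+\lam^{1/2}A\big).\]
As $\eta\le\lam$, this and \eqref{traces} give the first bound. The second follows from the first and the identity.
\end{proof}

We need one more symmetry. Let $\cC K=\sigma_0\overline K\sigma_0$, where $\sigma_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and the kernel is conjugated entry by entry. Then $\cC\Lambda=-\Lambda$, $\cC(\sigma\bh)=-\sigma\bh$ and $\cC E=E$. Hence
\[X'=-\cC X\quad\text{solves}\quad(\eta+\ad)X'=\sigma\bh.\]

\begin{lemma}\label{mass}
Let $m=\im(\bar qb)$. Then
\[\|(\eta^2-\p^2)^{-1/2}n\|+\|(\eta^2-\p^2)^{-1/2}m\|\ls\lam^{1/2}\|X\|.\]
\end{lemma}
\begin{proof}
We first show that $R_\tau=e^{\tau\Lambda}-e^{\tau\sigma\p}$ maps $L^2$ to $L^\infty$ with norm $\ls\lam^{1/2}$, uniformly in $\tau\in\R$. If $\phi(\tau)=e^{\tau\Lambda}\phi(0)$, then
\[(R_\tau\phi(0))_1(x)=\int_0^\tau(q\phi_2)(\tau',x+\tau-\tau')\,d\tau'.\]
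The conservation law $\p_\tau|\phi|^2=\p_x(|\phi_1|^2-|\phi_2|^2)$ shows that the integral of $2|\phi_2|^2$ along this line is at most $\|\phi(0)\|^2$. The claim follows by Cauchy-Schwarz, the second component being symmetric.

Let $K$ be the solution of \eqref{X} with $iq$ in place of $h$. The source is then $i\bq=-\frac i2\ad\sigma$. Integrating by parts in $\tau$,
\[K=-\frac{i\eta}2\int_0^\infty e^{-\eta\tau}\big(e^{\tau\Lambda}\sigma e^{-\tau\Lambda}-\sigma\big)\,d\tau,\qquad
e^{\tau\Lambda}\sigma e^{-\tau\Lambda}-\sigma=R_\tau\sigma e^{-\tau\Lambda}+e^{\tau\sigma\p}\sigma R_{-\tau}.\]
So $K$ maps $L^2$ to $L^\infty$, and $\sup_x\|K(x,\cdot)\|\ls\lam^{1/2}$. The same bound holds for $\cC K$.

By \eqref{traces}, the off-diagonal entries of $(K+\cC K)^+$ are $-iq/2$ and $i\bar q/2$. For real $\theta\in H^\infty$ put $K'=\theta(x)(K+\cC K)$. In $\Omega_+$ we have $\ad K'=\eta\theta(K-\cC K)+\theta'\sigma(K+\cC K)$. Apply \eqref{flux} to the pair $X,K'$ on $\Omega_+$. The right side equals
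\[-i\int\theta\,(\bar qX_{12}^++qX_{21}^+)=\int\theta\,\Big(2m+\frac i4n\Big),\]
and the left side is $\ls\lam^{1/2}\|X\|(\eta\|\theta\|+\|\theta'\|)$. Since $m$ and $n$ are real, the lemma follows by duality.
\end{proof}

\subsection{The time derivative}
Let $\mathfrak K$ be the class of sums of a differential operator with $H^\infty$ coefficients and a function of class $H^\infty$ on each half-plane. It is preserved by left and right composition with $\Lambda$ and $P$. For $K\in\mathfrak K$, let $K^\circ$ refer to the function part. If $\Sigma$ is a differential operator with $H^\infty$ coefficients, we set
\[\Tr(\Sigma K)=\int\tr(\Sigma K)^\circ\,dx.\]
The commutator of $\Sigma K$ with a multiplication operator, or with $\p$, has zero trace. So differential operators may be moved cyclically under $\Tr$. By Lemma \ref{coer}, $\eta\|X\|^2=-\Tr(\sigma\bh X)$.

Suppose that $K\in\mathfrak K$ and $(\eta-\ad)K=\Sigma+\Theta$, where $\Theta$ is the function part. Then
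\be\label{green}\Tr(\sigma\bh K)=\Tr(\Sigma X')+\iint\tr\Theta(x,y)X'(y,x)\,dx\,dy.\ee
Indeed, both sides are linear in $K$. If $K$ is a differential operator, the left side vanishes and the right side is $\Tr(K(\eta+\ad)X')=0$. If $K$ is a function, then $\Sigma$ is the multiplication operator produced by its jumps. In that case \eqref{green} is integration by parts on $\Omega_\pm$, with the rule $[\phi\phi']=[\phi]\phi'^\circ+\phi^\circ[\phi']$ for jumps.

Let $\nabla K=K_t-[P,K]$ and $\Sigma=-\ad E+\sigma\mathbf G$. By \eqref{lax} and \eqref{X},
\[\nabla(\sigma\bh)=\Sigma,\qquad(\eta-\ad)\nabla X=\Sigma+\Theta,\qquad\Theta=[\sigma\mathbf F,X].\]
Cyclicity and \eqref{green} give
\[\eta\frac d{dt}\|X\|^2=-\Tr(\Sigma X)-\Tr(\sigma\bh\nabla X)=-\Tr\big(\Sigma(X+X')\big)-\iint\tr\Theta(x,y)X'(y,x).\]
Off the diagonal, $\ad X=\eta X$ and $\ad X'=-\eta X'$. Therefore
\[\Tr\big((\ad E)(X+X')\big)=-\eta\Tr\big(E(X+\cC X)\big)=-2\eta\re\Tr(EX).\]
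The terms with $G$ and $F$ are bounded by Lemma \ref{coer}, and we arrive at
\be\label{dt}
\Big|\frac d{dt}\|X\|^2+2\re\Tr(EX)\Big|\ls\frac{\lam^{1/2}}\eta\big(\|G\|\,\|X\|+\|F\|\,\|X\|^2\big).\ee

\subsection{Proof of Theorem \ref{stab}}
We compute $\Tr(EX)$ from \eqref{entries}. Write $(X_{11}-X_{22})^\circ=ij$. The left column of \eqref{entries} gives $X_{11}^\circ=2i(\eta-\p)^{-1}m$ and $X_{22}^\circ=-2i(\eta+\p)^{-1}m$, so
\[j=4\eta(\eta^2-\p^2)^{-1}m.\]
The right column gives $(\p_-X_{12})^\circ=\eta b+iqj$, and $(\p_-X_{21})^\circ$ is its conjugate. Applying $\p_-$ to the left column, with $r=\re(\bar q_xb)$ and $r_0=\re(\bar qb)$, we get
\[k:=\tr(\p_-X)^\circ=-2(\eta-\p)^{-1}(r-\eta r_0)-2(\eta+\p)^{-1}(r+\eta r_0).\]
Since $\Tr(\{\p,Y\}X)=\int\tr Y(\p_-X)^\circ$ for a matrix function $Y$,
\[\frac1{3a}\Tr(EX)=\int nk-2\eta\re\int\bar h_xb-2\int j\im(\bar qh_x).\]
Now $(\eta\pm\p)^{-1}$ maps $L^1$ to $L^\infty$ with norm $1$. Also $\|q_x-i\xi_0q\|\le\Delta\lam^{1/2}$ and $\|h_x-i\xi_0h\|\le\Delta\|h\|$. By Lemma \ref{coer} and $\eta\le\Delta$,
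\[\|n\|_{L^1}+\|j\|_{L^\infty}\ls\lam\|X\|,\qquad
\|k+\xi_0j\|_{L^\infty}+\big\|\im(\bar qh_x)-\tfrac12\xi_0n\big\|_{L^1}\ls\Delta\lam\|X\|.\]
Consequently
\[\Big|\Tr(EX)+6a\xi_0\int nj\Big|\ls\big(\Delta\lam^2+(|\xi_0|+\Delta)\eta\lam\big)\|X\|^2.\]
By Lemma \ref{mass}, $|\int nj|\ls\eta\lam\|X\|^2$. Gronwall's inequality in \eqref{dt} now yields
\[\|X(t)\|\ls e^{C\Xi}\big(\|X(0)\|+\lam^{1/2}\eta^{-1}\|G\|_{L^1L^2}\big),\]
and Lemma \ref{coer} converts this into the assertion.\qed

\section{Proofs of the reduction estimates}\label{sec:red}

Each estimate in this section has two versions, which we prove together. In the \emph{plain} version, $(\mu,\nu)=(\delta,\frac15)$. In the \emph{dotted} version, the expression on the left is differentiated in the parameter and $(\mu,\nu)=(\|\dot w\|_\cY,0)$. We put
\[\mu_N=\mu N^{-\nu-\eps}.\]
The symbol $p_M$ stands for a translate of a component of $M^{-1}P_Mw$ or $M^{-1}P_M\dot w$. In each product, one factor has size at most $\mu_M$ on $M$-intervals, and the others have size at most $\delta M^{-1/5-\eps}$, each at its own frequency $M$. The same sizes hold for $M^{-1}P_Mf$ and $M^{-1}P_M\dot f$ in $L^1_IL^2$. All these sizes are summable in $M$. For $M\ge N$, an $N$-interval is a union of $O((M/N)^{1/5})$ $M$-intervals.

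\subsection{Proof of Proposition \ref{short}}
We begin with the geometry of the cubic terms. Let $\xi_1+\dots+\xi_4=0$ with $\xi\ne0$, and let $V_j=a_{k_j}\xi_j^2$.

If no three of the $V_j$ coincide, they can be split into two pairs with distinct entries. If three coincide, the corresponding $|\xi_j|$ have a common value $\xi_*>0$ and the fourth is $\xi_*$ or $3\xi_*$. If all four coincide, then all $k_j$ are equal and two of the $\xi_j$ are positive.

Fix a small $c_0>0$. By homogeneity and compactness, there is $c>0$ such that each box of side $cM$ which meets the hyperplane $\sum\xi_j=0$ at a point of size $\sim M$ is of one of three types.
\begin{itemize}
\item[(I)] The indices split into two pairs, each satisfying $|V_j-V_{j'}|\gs M^2$.
\item[(II)] All $|\xi_j|\sim M$, and some pair satisfies $|V_j-V_{j'}|\gs M^2$.
\item[(III)] All $k_j$ are equal, the $|\xi_j|$ agree up to a factor $1+c_0$, and two $\xi_j$ are positive.
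\end{itemize}

Proposition \ref{short} follows from \eqref{feq} and the next lemma.

\begin{lemma}\label{multi}
On every $N$-interval $I$, in both versions,
\begin{gather}
\|P_NR(w,w)\|_{L^1_IL^2}+\|P_NQ(w,B)\|_{L^1_IL^2}\ls\delta\mu_N,\label{m1}\\
\|P_NQ(B,B)\|_{L^1_IL^2}+N^{-1}\|P_NB(w,f)\|_{L^1_IL^2}\ls\delta N^{-7/10}\mu_N.\label{m2}
\end{gather}
Moreover, $\|\psi(D)B(w,f)\|_{L^1([0,T]\times\R)}\ls\delta\mu$.
\end{lemma}
\begin{proof}
Let $M\gs N$ be the largest input frequency. If $M\ls1$, all bounds follow from Bernstein's inequality, so assume $M\gg1$.

\emph{The term $R$.} It equals $\ell_iw_i$, and Lemma \ref{lin}(b) applies.

\emph{The term $Q(w,B)$.} It is a sum of averages of $M_1p_{M_1}p_{M_2}p_{M_3}$. Divide the four frequencies, including the output, into boxes. In types (II) and (III) all frequencies are $\sim N$, and Lemma \ref{lin}(a) gives the bound $N\cdot N^{-3/5}\cdot\delta^2N^{-2/5}\mu_N$. In type (I) one of the two pairs consists of inputs. We use Lemma \ref{lin}(b) for it and put the third input in $L^2L^\infty$. This gives $(M/N)^{1/5}$ times the product of the three sizes. The terms with $M\sim N$ sum to $O(\delta\mu_N)$. If $M\gg N$, two inputs have frequency $\sim M$, and the sum is $\ls\sum_M(M/N)^{1/5}\delta M^{-1/5}\mu_M\ls\delta\mu_N$.

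\emph{The term $Q(B,B)$.} It is a sum of averages of $p_{M_1}p_{M_2}p_{M_3}p_{M_4}$. If some $M_j\ll M$, pair that factor with the highest one by Lemma \ref{lin}(b), and put the other two in $L^4L^\infty$. If all $M_j\sim M$, put three factors in $L^4L^\infty$, which gives $M^{-3/4}$, and use the decay $M^{-3/5}$ of three sizes. In both cases the sum is $\ls\sum_M(M/N)^{1/5}M^{-1}\delta\mu_M\ls\delta N^{-1}\mu_N$.

\emph{The term $B(w,f)$.} Put the factor $w$ in $L^\infty L^2$ and the factor $f$ in $L^1L^2$, and use Bernstein's inequality at the lowest of the three frequencies. If one input has frequency $M'\ll N$, its contribution to \eqref{m2} is at most
\[N^{-1}M'^{1/2}\,\delta\big(M'^{-1/5-\eps}\mu_N+N^{-1/5-\eps}\mu_{M'}\big),\]
which sums to $O(\delta N^{-7/10}\mu_N)$. If both inputs have frequency $\sim M$, the contribution is at most $N^{-1/2}(M/N)^{1/5}\delta M^{-1/5}\mu_M$, which has the same sum. For the last assertion only comparable inputs occur, and H\"older's inequality gives $\sum_MM^{1/5}\delta M^{-1/5}\mu_M\ls\delta\mu$.
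\end{proof}

\subsection{The equation in a window}
Fix $N$, $i$ and $J$ as in Theorem \ref{red}. We drop the index $i$ from $a$, $\cD$, $S$ and $\ell$. Let $\Pi^k$ be the projection onto $|\xi-\xi_J|\le k\Delta$, and set
\[\rho(\xi)=\psi\Big(\frac{\xi-\xi_J}{10\Delta}\Big),\qquad Y=\rho(D)\p_x^{-1}w_i,\qquad\mathcal N(Y)=\kappa|Y|^2Y_x,\qquad H=\cD Y-\ell Y_x-\mathcal N(Y).\]

\begin{lemma}\label{window}
On every $N$-interval $I$, in both versions, $\|H\|_{L^1_IL^2}\ls\mu_N$ and $\|\Pi^4H\|_{*,I}\ls\delta N^{-7/10}\mu_N$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{lin}. For the second, test $\p_x^{-1}$ of \eqref{feq} against $\varphi=\Pi^4\varphi$ with $\|\varphi\|_{S(I)}\le1$. The left side gives $\cD Y$, and the term $R^i$ gives exactly $\ell Y_x$. The terms in \eqref{m2} are acceptable. It remains to compare $2Q^i(w,B)$ with $\mathcal N(Y)$.

Let $\zeta$ be a bump function equal to $1$ on $[1-4c_0,1+4c_0]$ and supported in $[1-8c_0,1+8c_0]$. Put $p=\zeta(D/\xi_J)\p_x^{-1}w_i$. The \emph{resonant part} of $2Q^i(w,B)$ consists of the terms in which two inputs are $p_x$ and the third is $\bar p_x$, all in the $i$th component. After it is removed, boxes of type (III) do not contribute. Two applications of Lemma \ref{lin}(b) bound the boxes of type (I) by
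\[\sum_{M\gs N}(M/N)^{1/5}M\cdot M^{-2}\delta\mu_M\ls\delta N^{-1}\mu_N.\]
In type (II), use Lemma \ref{lin}(b) for one pair, and put the other two functions in $L^2L^\infty$ and $L^\infty L^2$. This gives $N\cdot N^{-1}N^{-3/10}\cdot\delta^2N^{-2/5}\mu_N$, which is acceptable.

The resonant part acts on $(p,\bar p,p)$ with the symbol
\[\mathfrak m(\xi_1,\xi_2,\xi_3)=2i\xi_1\xi_2\xi_3\sum_ke^i_{ik}\big[b^k_{ii}(\xi_1,\xi_3)+2b^k_{ii}(\xi_3,-\xi_2)\big].\]
On the relevant set it is smooth and homogeneous of degree one. By \eqref{Gamma},
\[\mathfrak m(\xi,\xi,\xi)=2i\xi\sum_ke^i_{ik}e^k_{ii}\Big(\frac1{a_i-4a_k}+\frac2{3a_i}\Big)=\frac{i\xi\,\Gamma_i}{6a_i}=i\kappa\xi.\]
Hence $\mathfrak m-i\kappa\xi_3=(\xi_1-\xi_2)m_1+(\xi_3-\xi_2)m_2$, where $\|m_j\|_A\ls1$ after a smooth cutoff at scale $N$. By Lemma \ref{quad}(b), replacing the resonant part by $\mathcal N(p)$ costs $\delta^2N^{-1-2/5}\mu_N$.

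Finally, $\mathcal N(p)-\mathcal N(Y)$ acts on $(p,\bar p,p_x)$ with the symbol $\kappa(1-\rho(\xi_1)\rho(\xi_2)\rho(\xi_3))$. We may multiply it by $\psi((\xi_4-\xi_J)/4\Delta)$, and then it vanishes when $|\xi_1-\xi_2|,|\xi_3-\xi_2|\le\Delta$. Lemma \ref{quad}(c) gives the bound $\Delta^{-1}\delta^2N^{-2/5}\mu_N=\delta^2N^{-1}\mu_N$.
\end{proof}

\subsection{The gauge}
We next remove the term $\ell Y_x$. By \eqref{feq}, $\ell(t)=\ell(0)+\vartheta_x$, where $\vartheta(0)=0$ and
\[\vartheta_t=2\sum_ke^i_{ki}\Big(\psi(D)(g_k-a_k\p_x^2w_k)-2\int_{-\infty}^x\psi(D)B^k(w,f)\Big).\]
Lemma \ref{multi} gives $\|\vartheta_t\|_{L^1L^\infty}\ls\mu$ in both versions. Put $V=3a\xi_J^2$ and $\ell^\flat=\psi(N^2D)\ell(0)$, so that $\|\ell^\flat\|_{L^\infty}\ls N^{-1}\mu$. Define the real function
\[\Phi=-\frac1{3a\xi_J}\Big(\p_x^{-1}\big(\ell(0)-\ell^\flat\big)+\vartheta-\int_x^{x+Vt}\ell^\flat(y)\,dy\Big).\]
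By Cauchy-Schwarz, $\|\Phi\|_{L^\infty}\ls\mu$ in both versions. Moreover,
\be\label{Phi}
\Phi_x=-\frac{\ell-\ell^\flat(x+Vt)}{3a\xi_J},\qquad\Phi_t-V\Phi_x=\xi_J\ell-\frac{\vartheta_t}{3a\xi_J}.\ee

\begin{lemma}\label{gauge}
Let $\phi=\Pi^{21}\phi$ be independent of the parameter, and let $I$ be an $N$-interval. Then
\[e^{\pm i\Phi}\cD(e^{\mp i\Phi}\phi)=\cD\phi\mp\ell\phi_x+\mathcal E^\pm\phi,\qquad
\|\mathcal E^\pm\phi\|_{L^1_IL^2}\ls\mu N^{-1/2}\|\phi\|_{S(I)}\]
in both versions. Also $\|e^{\pm i\Phi}\phi\|_{S(I)}\ls\|\phi\|_{S(I)}$ and $\|\dot\Phi e^{\pm i\Phi}\phi\|_{S(I)}\ls\|\dot w\|_\cY\|\phi\|_{S(I)}$. If $\Pi,\Pi'$ project onto sets at distance at least $\Delta$, then $\|\Pi'e^{\pm i\Phi}\Pi\|_{L^2\to L^2}\ls\mu N^{-10}$ in both versions.
\end{lemma}
\begin{proof}
By \eqref{Phi}, $\mathcal E^\pm\phi$ is a linear combination of
\[\ell(\phi_x-i\xi_J\phi),\qquad\Phi_x(\phi_{xx}+\xi_J^2\phi),\qquad\xi_J^{-1}\vartheta_t\phi,\qquad\Phi_{xx}\phi_x,\]
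and of $\Phi_x^2\phi_x$, $\Phi_{xxx}\phi$, $\Phi_x\Phi_{xx}\phi$, $\Phi_x^3\phi$. Normalize $\|\phi\|_{S(I)}=1$. Lemma \ref{lin}(b) gives $\|\ell\phi\|_{L^1_IL^2}\ls\mu N^{-11/10}$, and likewise for $\ell_x\phi$. So the parts of the displayed terms that contain $\ell$ are $O(\mu\Delta N^{-11/10})=O(\mu N^{-1/2})$. The parts that contain $\ell^\flat$ are $O(\mu\Delta N^{-1}|I|)=O(\mu N^{-3/5})$. All other terms are $O(\mu N^{-1})$.

The bounds in $S(I)$ follow from the identity and its derivative, because $\|\ell\phi_x\|_{L^1_IL^2}\ls\mu$. For the last claim, only frequencies of $e^{\pm i\Phi}$ of size at least $\Delta$ matter, and every $x$-derivative of $\Phi$ is $O(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{red}}
Divide $[0,T]$ into $O(N^{1/5})$ $N$-intervals. From now on $I$ runs over this partition. In the two versions respectively, put
\[\omega_J=\max_I\|Y\|_{S(I)}+N^{-1/5}\mu_N,\qquad\omega_J=\max_I\|\dot Y\|_{S(I)}+N^{-1/5}\mu_N.\]
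There are $O(N^{2/5})$ windows. Bounding the maximum by a sum and using \eqref{orth}, we get
\be\label{omega}\|\omega_J\|_{\ell^2}\ls N^{1/10}\mu_N.\ee
Note that $\|Y\|_{S(I)}\ls\delta N^{-1/5-\eps}$, so $\|\dot w\|_\cY\|Y\|_{S(I)}\ls\delta\omega_J$ in the dotted version. This accounts for the terms below in which the dot falls on $\Phi$ or $\ell$. In particular, $Z=\Pi^{21}(e^{-i\Phi}Y)$ satisfies $\|Z\|_{S(I)}\ls\omega_J$ in both versions.

\medskip\noindent{\bf Step 1: the choice of the edges.} Let $d=N^{1/10}$. Each of the two sets $\pm(\xi-\xi_J)\in[2\Delta,3\Delta]$ contains $\gs\Delta/d=N^{1/2}$ disjoint intervals of length $8d$. By \eqref{orth}, we can choose one in each set, with centers $\xi_\pm$, such that the projection $\Pi^\sharp$ onto their union satisfies
\be\label{edge}\sum_I\|\Pi^\sharp Z\|_{S(I)}^2\ls N^{-1/2}\sum_I\|Z\|_{S(I)}^2\ls\delta^2N^{-7/10}.\ee
The choice is made at the given value of the parameter, and it is held fixed when we differentiate. Let $\chi$ be the indicator function of $[\xi_-,\xi_+]$, and put
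\[A=\chi(D)Z,\qquad F^0=\cD A-\mathcal N(A).\]
Then $F^0=\Pi^9F^0$, and $\|F^0\|_{L^1_IL^2}\ls\omega_J$ by Lemma \ref{lin}(a).

\medskip\noindent{\bf Step 2: the error is small in the weak norm.} We claim that, in both versions,
\be\label{weak}\sum_I\|F^0\|_{*,I}\ls\delta N^{-3/10}\omega_J.\ee
By Lemma \ref{gauge},
\[\cD A=\chi(D)e^{-i\Phi}\big(H+\mathcal E^+Y+\mathcal N(Y)\big).\]
For the first term, test $H$ against $e^{i\Phi}\chi(D)\varphi$. This function is bounded in $S(I)$, and its part outside the range of $\Pi^4$ is $O(\delta N^{-10})$ in $L^\infty L^2$. So Lemma \ref{window} bounds the first term by $\delta N^{-7/10}\mu_N\le\delta N^{-1/2}\omega_J$. Lemma \ref{gauge} gives the same bound for the second term. For the third,
\[e^{-i\Phi}\mathcal N(Y)=\mathcal N(e^{-i\Phi}Y)+i\kappa\Phi_x|Y|^2e^{-i\Phi}Y.\]
Here $\Phi_x=O(\delta N^{-1})$, and $\|e^{-i\Phi}Y-Z\|_{H^1}\ls\delta N^{-9}\|Y\|$ by Lemma \ref{gauge}. So the third term equals $\chi(D)\mathcal N(Z)$ up to $O(\delta N^{-1}\omega_J)$ in $L^1_IL^2$. These errors sum over $I$ to the right side of \eqref{weak}.

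It remains to estimate $\chi(D)\mathcal N(Z)-\mathcal N(\chi(D)Z)$. Test it against $\varphi=\Pi^9\varphi$, and split the resulting form by $1=(1-m)+m$, where
\[m=\psi\big((\xi_1-\xi_2)/d\big)\,\psi\big((\xi_3-\xi_2)/d\big).\]
For $1-m$, apply Lemma \ref{quad}(c) to the two terms separately, with $\chi(D)$ absorbed into the functions. This gives $d^{-1}\delta^2N^{-2/5}\omega_J=\delta^2N^{-1/2}\omega_J$ on each $I$.

On the support of $m$, the four frequencies lie within $4d$ of one another. The factor $\chi(\xi_4)-\chi(\xi_1)\chi(\xi_2)\chi(\xi_3)$ then vanishes unless they all lie within $4d$ of $\xi_-$ or $\xi_+$. So we may apply $\Pi^\sharp$ to all inputs. At least two inputs carry no dot, and Lemma \ref{quad}(a) gives the bound $N^{2/5}\|\Pi^\sharp Z\|_{S(I)}^2\,\omega_J$. Summing by \eqref{edge} proves \eqref{weak}.

\medskip\noindent{\bf Step 3: a corrector.} We turn the weak bound into a bound in $L^1L^2$. On $I=[t_0,t_1]$ define
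\[y(t)=\int_{t_0}^te^{-a(t-t')\p_x^3}F^0(t')\,dt',\qquad y_1(t)=e^{-a(t-t_1)\p_x^3}y(t_1),\qquad z=y-\frac{t-t_0}{|I|}\,y_1.\]
Then $z$ vanishes at both ends of $I$. Testing $F^0$ against free waves gives, in both versions,
\[\|z\|_{L^\infty_IL^2}+\|y_1\|_{L^\infty_IL^2}\ls\|F^0\|_{*,I},\qquad\|z\|_{S(I)}\ls\omega_J.\]
Put $q_J=A-z$. It is continuous in $t$, satisfies $q_J=\Pi^9q_J$ and $\|q_J\|\ls\delta N^{-1/5}$, and solves the required equation with
\[F_J=\mathcal N(A)-\mathcal N(A-z)+|I|^{-1}y_1.\]
Each cubic term here contains a factor $z$. Put one such factor in $L^\infty L^2$ and the other two factors in $L^2L^\infty$. The derivative and Lemma \ref{lin}(a) contribute $N^{2/5}$. Thus
\[\|F_J\|_{L^1_IL^2}\ls\|F^0\|_{*,I},\qquad
\|\dot F_J\|_{L^1_IL^2}\ls\|\dot F^0\|_{*,I}+\delta N^{1/5}\|F^0\|_{*,I}\,\omega_J,\]
with the dotted $\omega_J$ in the second bound. The plain version of \eqref{weak} implies $\sum_I\|F^0\|_{*,I}\ls\delta^2N^{-1/2}$. Hence in both versions
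\[\|F_J\|_{L^1L^2}+\|z\|_{L^\infty L^2}\ls\delta N^{-3/10}\omega_J.\]
By \eqref{omega}, the $\ell^2$ norm of the right side is $O(\delta N^{-1/5}\mu_N)$. This is $O(E_N)$ in the plain version and $O(E_N')$ in the dotted one.

\medskip\noindent{\bf Step 4: return to $w$.} We have $q_J(0)=\chi(D)e^{-i\Phi}Y(0)$ and
\[\Pi^1Y=\Pi^1e^{i\Phi}(q_J+z)+\Pi^1e^{i\Phi}(1-\chi(D))e^{-i\Phi}Y.\]
The last term is $O(\delta N^{-10}\omega_J)$ in both versions, by Lemma \ref{gauge}. When the dot falls on $\Phi$ in the other terms, it produces $O(\|\dot w\|_\cY\|Y(t)\|)$, whose $\ell^2$ norm at the fixed time $t$ is $O(E_N')$. The windows cover $[N/2,2N]$, and $w_i$ is real. Square summation over $J$ therefore gives the remaining four bounds of the theorem.\qed

\end{document}
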